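\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nt}{\noindent}
\newcommand{\bs}{\medskip}
\newcommand{\ms}{\smallskip}
\newcommand{\F}{{\mathbb F}}

\begin{document}

\title[Vanishing Sums in Finite Fields]{Vanishing Sums in Finite Fields:\\
A Short Proof of the Lam--Leung Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Leung showed that, apart from two degenerate cases, the equation
$x_1^d+\cdots+x_n^d=0$ is solvable in nonzero elements of $\F_q$ whenever
$d\mid q-1$ and $n>d$. In this note, their theorem is proved from first
principles in less than a page. No addition theorem is used, neither that of
Cauchy and Davenport nor that of Kneser. Its place is taken by the vanishing
of two power sums. A short supplement recovers the finer results of Lam and
Leung on the borderline weight $n=d$.
\end{abstract}

\maketitle

\section{Introduction}

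For a prime $p$, the {\it weight set\/} $W_p(m)$ consists of the integers
$n\geq 0$ such that $0$ is a sum of exactly $n$ $m$th roots of unity in
$\overline{\F}_p$, repetitions being allowed. Lam and Leung computed the
corresponding set in characteristic $0$ in [LL$_1$], and took up
characteristic $p$ in [LL$_2$].

\bs
Throughout, let $K=\F_{p^k}$ and $p^k-1=md$. The $m$th roots of unity form a
cyclic subgroup $G$ of order $m$ and index $d$ in $\dot K=K\setminus\{0\}$,
and $G$ is also the group of nonzero $d$th powers. The main result of
[LL$_2$], numbered (1.3) there, is the following.

\bs
\nt {\bf Theorem 1.1} (Lam--Leung). {\it Suppose that $m\neq 1$ and
$(m,k)\neq(2,1)$. Then every integer $n>d$ lies in $W_p(m)$. Equivalently,
for $n>d$, the equation $x_1^d+\cdots+x_n^d=0$ has a solution with all
$x_i\in\dot K$.}

\bs
The case $m=2$ is immediate, as in [LL$_2$]. Here $p$ is odd and $k\geq 2$,
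so $n>(p^2-1)/2\geq p$. Thus $n=2r$ or $n=p+2r$ with $r\geq 0$, and we take
$r$ pairs $1,-1$, together with $p$ further $1$'s if $n$ is odd.

\bs
For $m\geq 3$ we prove more. Let $S_n$ be the set of sums of exactly $n$
elements of $G$, and let $F$ be the additive group generated by $G$. Being a
subring of the finite field $K$, this group is a subfield.

\bs
\nt {\bf Theorem 1.2.} {\it If $m\geq 3$ and $n>d$, then $S_n=F$. In
particular, $0\in S_n$.}

\bs
The proof of (1.1) in [LL$_2$] has three parts, according as $\gcd(p-1,m)$ is
$1$, $2$ or larger. Each part moves the problem into $\F_p$ in order to apply
the Cauchy--Davenport Theorem. This calls for a study of traces, estimates on
degrees of field extensions, and separate arguments for several small fields.
Some of that effort goes into sharper bounds, to which we return in \S4. The
proof in \S3 below stays in $F$ and treats all $p$, all $k$ and all $m\geq 3$
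at once. From [LL$_2$: (3.1)] it keeps the idea of counting the cosets of $G$
inside $S_n$.

\bs
The sets $S_n$ have also been studied in connection with Waring's problem.
Cochrane and Cipra [CC] bound the least $n$ with $S_n=F$, and [CCS] gives a
strong lower bound for $|S_2|$. For large $m$ and $d$, these results go far
beyond (1.2). The quickest route to (1.2) by the standard tools of that
subject is Kneser's Theorem, by which $|A+G|\geq|A|+|G|-1$ for nonempty
$A\subseteq F$, unless $A+G$ is invariant under a nonzero translation. We
recall (1.2) being obtained in this way in [CC], though we have not been able
to recheck this, and we claim no novelty for its statement. What we offer is a
proof in which {\it Kneser's Theorem is replaced by the one-line identity\/}
(3.2). The final step of (3.1), on translations, is the usual one in the
approach through Kneser's Theorem. We also recall first and second power sums
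being used, alongside Vosper's Theorem, in the proof of the
Chowla--Mann--Straus Theorem ([CMS]; see [Na: Ch.~2]), where they show that
the $d$th powers modulo $p$ do not form an arithmetic progression. None of
these results is needed below.

\section{Stable Sets and Two Examples}

Fix a generator $\zeta$ of $G$, and call a set $X\subseteq K$ {\it stable\/}
if $\zeta X=X$. A stable set is a union of cosets $aG$, possibly together with
$0$. Each $S_n$ is stable, and we write $c_n$ for the number of cosets of $G$
in $\dot K$ that it contains. If $m\geq 3$ and $X$ is stable, then
$$ \sum_{x\in X}x=\sum_{x\in X}x^2=0, \leqno (2.1) $$
since these sums are unchanged on multiplication by $\zeta\neq 1$ and by
$\zeta^2\neq 1$ respectively. The next two examples serve only as orientation.

\bs
\nt {\bf Example 2.2.} Let $K=\F_{13}$, $m=4$ and $d=3$, as in
[LL$_2$: (3.2)]. The cosets are $G=\{\pm1,\pm5\}$, $2G=\{\pm2,\pm3\}$ and
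$4G=\{\pm4,\pm6\}$. We find $S_2=\{0\}\cup 2G\cup 4G$, $S_3=\dot K$ and
$S_4=K$. So $c_n=n$ for $n\leq d$, and the condition $n>d$ in (1.1) cannot be
relaxed to $n\geq d$.

\bs
\nt {\bf Example 2.3.} Let $m=2$. For $n<p$, the set
$S_n=\{-n,-n+2,\dots,n\}$ has $n+1$ elements, but $c_n=\lceil n/2\rceil$.
Thus a gain of one element need not be a gain of a coset, since it may be due
to $0$ alone. To be sure of gaining a coset, we must gain {\it two\/} elements.

\section{The Case $n>d$}

{\it From now on, $m\geq 3$.} The following lemma supplies the two elements.

\bs
\nt {\bf Lemma 3.1.} {\it Let $n\geq 1$. If $|S_{n+1}|\leq |S_n|+1$, then
$S_{n+1}=F$.}

\bs
\nt {\bf Proof.} Write $A=S_n$ and $B=S_{n+1}=A+G$, so that $A+1\subseteq B$.
We first show that {\it the translate $B-1$ is stable.} This is clear if
$B=A+1$. Otherwise $B=(A+1)\cup\{u\}$ with $u\notin A+1$. Applying (2.1) to
$B$ and to $A$, we get
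$$ 0=\sum_{b\in B}b(b-1)=\sum_{a\in A}(a+1)a+u(u-1)=u(u-1). \leqno (3.2) $$
If $u=0$, then $0\in A+G$, so $A$ meets $-G$. As $A$ is stable, this gives
$-1\in A$, contrary to $u\notin A+1$. Hence $u=1$, and $B-1=A\cup\{0\}$ is
stable.

\ms
Since $B-1$ and $B$ are both stable, we have
$$ B-1=\zeta(B-1)=B-\zeta. $$
Thus the additive group $I=\{t\in F: B+t=B\}$ contains $\zeta-1\neq 0$. It is
closed under multiplication by $G$, because $B$ is stable. Since $G$ generates
$F$ additively, $I$ is a nonzero ideal of the field $F$. Therefore $I=F$, and
so $B=F$. \qed

\bs
\nt {\bf Proof of (1.2).} Suppose that $S_n\neq F$. Since $F+G=F$, none of
$S_1,\dots,S_n$ equals $F$. By (3.1), each of $S_2,\dots,S_n$ has at least two
more elements than its predecessor. It therefore has more {\it nonzero\/}
elements, and so contains more cosets. As $G$ has only $d$ cosets in $\dot K$,
$$ 1=c_1<c_2<\cdots<c_n\leq d. \leqno (3.3) $$
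Hence $n\leq d$. \qed

\bs
With the case $m=2$ settled in \S1, Theorem 1.1 is now proved in full.

\section{The Case $n=d$}

When $\gcd(p-1,m)\leq 2$, Lam and Leung show that $d$ itself is usually a
weight. This is not part of (1.1), but it can also be deduced from (3.3). We
shall use the familiar fact that a $2$-coloring of the edges of a complete
graph on six vertices has a monochromatic triangle. The idea of coloring
differences by their cosets goes back to Greenwood and Gleason [GG].

\bs
\nt {\bf Theorem 4.1.} {\it Let $m\geq 3$, $d\geq 2$ and $\gcd(p-1,m)\leq 2$.
If $d\notin W_p(m)$, then $\gcd(p-1,m)=1$, and either $d=p-1$ or
$(p^k,m)=(16,5)$.}

\bs
\nt {\bf Proof.} Since $0\notin S_d$, the chain (3.3) holds with $n=d$. This
forces $c_2=2$ and $c_d=d$. The latter gives $\dot K\subseteq S_d\subseteq F$,
so $K=F=\F_p(\zeta)$.

\ms
\nt {\it Case 1.} $-1\in G$. The set $W_p(m)$ is closed under addition and
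contains $2$. Hence $d$ is odd, $d\geq 3$, and $3\notin W_p(m)$. Color each
pair $\{g,h\}$ of distinct elements of $G$ by the coset
$(g-h)G=(h-g)G\subseteq S_2$. At most $c_2=2$ colors occur. If $m\geq 6$,
there is a monochromatic triangle $\{f,g,h\}$. Dividing
$$ (f-g)+(g-h)+(h-f)=0 $$
by $f-g$, we get $3\in W_p(m)$, a contradiction. If $m=3$, the relation
$1+\zeta+\zeta^2=0$ gives the same contradiction. If $m=4$, the hypothesis on
the gcd gives $p\equiv 3\pmod 4$. Then $K=\F_{p^2}$ and $d=(p^2-1)/4$ is even,
which is again impossible. So $m=5$. Now $-1\in G$ forces $p=2$, and
$K=\F_2(\zeta)=\F_{16}$.

\ms
\nt {\it Case 2.} $-1\notin G$. Here $p$ and $m$ are odd, so $\gcd(p-1,m)=1$
and $p-1$ divides $d$. One of the two cosets in $S_2$ is $2G=(1+1)G$; call the
other $aG$. The automorphism $x\mapsto x^p$ preserves $G$, $S_2$ and $2G$, so
it preserves $aG$. Thus $a^{p-1}\in G$. As $p-1$ is prime to $m$, we can write
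$a^{p-1}=g^{p-1}$ with $g\in G$. Replacing $a$ by $a/g$, we may assume that
$a\in\F_p$.

Suppose that $d\geq 2(p-1)$. In the sum $1+\cdots+1$ of $d$ terms, replace $j$
disjoint pairs $1+1$ by pairs of elements of $G$ with sum $a$. This shows that
$d+j(a-2)\in S_d$ for $0\leq j\leq p-1$. Since $a\neq 2$, one of these elements
is $0$, a contradiction. Hence $d=p-1$. \qed

\bs
\nt {\bf Remark 4.2.} For $m\geq 3$, we now have all three of the sharper
estimates from which (1.1) is assembled in [LL$_2$]. Put $m_0=\gcd(p-1,m)$.

\ms
\nt (1) Let $m_0\geq 3$. Applying (1.1) to $\F_p$ and $m_0$, we see that every
$n>(p-1)/m_0$ lies in $W_p(m_0)\subseteq W_p(m)$. This is [LL$_2$: (3.1)].

\ms
\nt (2) Let $m_0=2$. By (1.1) and (4.1), every $n\geq d$ lies in $W_p(m)$
unless $d=1$, that is, unless $p=3$ and $m=3^k-1$. In that case (1.1) still
gives every $n>d$. This is [LL$_2$: (4.1)].

\ms
\nt (3) Let $m_0=1$. Take any subfield $L\subseteq K$ with $m'=|L\cap G|>1$,
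and put $d'=[\dot L:L\cap G]\leq d$. Then $m'\geq 3$, since $m'=2$ would make
$m_0$ even. Apply (1.1) and (4.1) to $L$ and $m'$, noting that $p-1$ divides
$d'$. We find that $W_p(m')\subseteq W_p(m)$ contains every $n>d'$, and that it
contains $d'$ unless $d'=p-1$ or $(p,d',m')=(2,3,5)$. For $L$ of least degree,
this is [LL$_2$: (5.6)].

\end{document}
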